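\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
   \newtheorem{thm}{Theorem}[section]
   \newtheorem{lemma}[thm]{Lemma}
   \newtheorem{prop}[thm]{Proposition}
   \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
   \newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
   \newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bd}{\partial}
\newcommand{\cB}{\mathcal B}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\TB}{\operatorname{TB}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Open books with prescribed binding components]{Positive open book decompositions with prescribed binding components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Ishikawa proved that every link $L$ in a Stein fillable $3$-manifold can be
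completed by one knot to the binding of a positive open book decomposition.
We show that the added knot can be taken in any knot type $K$ with $[L]+[K]=0$
in homology. In particular, in $S^3$ it can be an unknot.
More generally, if $L$ and $K$ are transverse links in any closed contact
$3$-manifold and $[L]+[K]=0$, then crossing changes between $L$ and $K$
turn $L\cup K$ into the binding of a positive stabilization of any given
supporting open book. The proof modifies the characteristic foliation of a
Seifert surface at its saddle points. We also prove Ishikawa's conjecture on
open books with the least number of negative Dehn twists.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed, connected, oriented $3$-manifold, and links are
oriented and nonempty. An {\it open book decomposition} of $M$ consists of a
link $B$, the {\it binding}, and a fibration $M\setminus B\to S^1$ whose fibers
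are the interiors of Seifert surfaces of $B$. These surfaces are the {\it pages},
or {\it fiber surfaces}. The open book is {\it positive} if its monodromy is a
product of positive Dehn twists. Plumbing a positive Hopf band to a page along
a properly embedded arc gives a new open book, whose page has one more
$1$-handle and whose monodromy has one more positive twist. We call the result
of finitely many such plumbings a {\it positive stabilization}.

J.R.~Stallings~\cite{St} showed that every link $L$ in $S^3$ becomes a binding
after the addition of one knot $L'$. He could take $L'$ to be unknotted, and he
could prescribe its linking numbers with the components of $L$.
Positive open books exist exactly on the Stein fillable $3$-manifolds, by
A.~Loi and R.~Piergallini~\cite{LP}; see also~\cite{AO}. After special cases
had been treated in~\cite{GI,I1}, M.~Ishikawa~\cite{I2} proved that every link
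in such a manifold is completed by some knot $L'$ to the binding of a positive
open book. His construction gives no control of the knot type of $L'$.

Two later results are close to his. K.~Baker, J.~Etnyre and
J.~Van Horn-Morris~\cite{BEV}, and also R.~Chatterjee~\cite{Ch}, showed that a
transverse knot or link in a contact $3$-manifold is part of the binding of a
supporting open book. The rest of the binding is again not controlled.
C.~Collari~\cite[Theorem~A.1]{Co} showed that every link in $S^3$ becomes
quasipositive, though not necessarily fibered, after the addition of an unknot.

A binding is null-homologous, so the homology class of $L'$ is determined by
$L$. Our main result says that there is no other restriction on its knot type.

\begin{thm}\label{mainthm}
Let $M$ be a Stein fillable $3$-manifold, $L$ a link and $K$ a knot in $M$.
The following are equivalent:
\begin{itemize}
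   \item[(1)] $[L]+[K]=0$ in $H_1(M;\Z)$;
   \item[(2)] there is a knot $L'$ in $M\setminus L$, isotopic to $K$ in $M$,
such that $L\cup L'$ is the binding of a positive open book decomposition of $M$.
\end{itemize}
Moreover, given a Stein filling $W$ of $M$, the open book in {\rm (2)} can be
chosen to support the induced contact structure and to bound an allowable
Lefschetz fibration with total space $W$.
\end{thm}

Thus $L'$ can be an unknot whenever $L$ is null-homologous.
We deduce Theorem~\ref{mainthm} from a statement which needs no fillability and
which prescribes the transverse isotopy classes of both parts of the binding.
Recall that an open book {\it supports} a contact structure $\xi$ if $\xi$ has a
contact form $\alpha$ such that $\alpha$ is positive on the binding and $d\alpha$
is positive on the interiors of the pages.

\begin{thm}\label{contactthm}
Let $\xi$ be a contact structure on $M$ and $\cB$ an open book supporting $\xi$.
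Let $L$ and $K$ be disjoint transverse links with $[L]+[K]=0$ in $H_1(M;\Z)$.
Then there is a transverse isotopy from $K$ to a link $K'\subset M\setminus L$
such that $L\cup K'$ is the binding of an open book which supports $\xi$ and is
isotopic to a positive stabilization of $\cB$.
The isotopy crosses $L$ finitely many times, and each time it changes a negative
crossing into a positive one.
\end{thm}

For $n\geq 2$ it follows that transverse knots $K_1,\dots,K_n$ are individually
transversely isotopic to the components of the binding of a supporting open book
if and only if $\sum[K_i]=0$. The case $n=1$ is different, since not every knot
is fibered. For example, every contact $3$-manifold is supported by an open book
whose binding consists of two unknots. Also, any two knots in $S^3$ are the
boundary components of a surface obtained from a disk by plumbing positive Hopf
bands.

The other half of Stallings' theorem, on linking numbers, fails for positive
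open books. If $L$ is a knot in $S^3$ with maximal Thurston--Bennequin number
$\TB(L)$, we show that $\lk(L,L')$ takes every value greater than $-\TB(L)$ and
no value less than $-\TB(L)$. The remaining value occurs for some knots and not
for others, and we do not determine for which.

The proof of Theorem~\ref{contactthm} has two steps. First we find a Seifert
surface of $L\cup K$ whose characteristic foliation has no sinks, and on which
each negative saddle lies on a band with one side in $L$ and the other in $K$.
Reversing the crossings of these bands gives a Legendrian ribbon $R$ and does not
change $L$ or $K$ individually. Next we embed $R$ in a page and arrange that the
page consists of $R$ and of bands joining $L$ to $K$. Doubling these bands is a
positive stabilization, and it turns each band into a clasp between $L$ and $K$.

Seifert surfaces without sinks go back to D.~Bennequin~\cite{Be} and
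Y.~Eliashberg~\cite{El}, and T.~Ito and K.~Kawamuro~\cite{IK} studied them in
general open books. The relation between ribbons and surfaces made of positive
bands is due to S.~Baader and Ishikawa~\cite{BI} in $S^3$, and to
K.~Hayden~\cite{Ha} in general. We also use I.~Torisu's criterion~\cite{To} for
an open book to be supporting, and the Giroux correspondence~\cite{Gi,BHH,LSV}.

Section~2 collects facts on Liouville surfaces. Section~3 describes a model band
at a saddle point and the doubling operation. Section~4 constructs the ribbon
$R$, and Section~5 proves the two theorems above. Linking numbers are discussed
in Section~6. In Section~7 we prove the conjecture posed at the end of~\cite{I2}.

\section{Liouville surfaces}

Fix a positive, cooriented contact structure $\xi=\ker\alpha$ on $M$.
{\it Transverse} always means positively transverse. A transverse isotopy of a
link extends to a contact isotopy of $M$. For this and other standard facts we
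refer to~\cite{Ge}.

Surfaces are compact, oriented and embedded, and have no closed components.
The characteristic foliation of a surface $S$ is directed by the vector field $X$
with $\iota_X\omega=\alpha|_S$, where $\omega$ is a positive area form. The
boundary $\bd S$ is transverse if and only if $X$ points outward along it. A zero
of $X$ is {\it positive} or {\it negative} according to the sign of $\dv X$ there.
Thus sources are positive and sinks are negative.

A $1$-form $\beta$ on $S$ is a {\it Liouville form} if $d\beta>0$ and
$\beta|_{\bd S}>0$. These forms constitute a convex set.

\begin{dfn}
A surface $S\subset M$ is a {\it Liouville surface} if some contact form of $\xi$
restricts to a Liouville form on $S$. A {\it Liouville isotopy} is an isotopy of
embeddings whose images are Liouville surfaces.
\end{dfn}

Along a Liouville isotopy the contact forms can be chosen smoothly, by convexity,
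and the boundary moves by a transverse isotopy. A subsurface of a Liouville
surface is Liouville if its boundary is transverse.
Lemmas~\ref{criterion}--\ref{tight} below are of a standard kind
(cf.~\cite{Gi91,Av}); we prove them in the form we need.

\begin{lemma}\label{criterion}
Suppose that $\bd S$ is transverse, that all zeros of $X$ are positive, and that
every backward trajectory of $X$ converges to a zero. Then $S$ is a Liouville
surface.
\end{lemma}

\begin{proof}
Let $\phi_t$ be the flow of $X$, which is defined for all $t\leq0$. Put $h=\dv X$
and
\[
   u_T=-\frac1T\int_0^T(T-t)\,h\circ\phi_{-t}\,dt,\qquad
   A_T=\frac1T\int_0^T h\circ\phi_{-t}\,dt .
\]
Integration by parts gives $h+Xu_T=A_T$. Hence
$d(e^{u_T}\alpha|_S)=e^{u_T}A_T\,\omega$, and it suffices to find $T$ with $A_T>0$.
If there were none, a weak limit of the uniform measures on long backward orbit
segments would be an invariant probability measure $\mu$ with $\int h\,d\mu\leq0$.
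But by dominated convergence
$\int h\,d\mu=\int\lim_{t\to\infty}h\circ\phi_{-t}\,d\mu>0$.
\end{proof}

Let $S$ be a Liouville surface, with $\beta=\alpha|_S$ a Liouville form, and take
$\omega=d\beta$. Enlarge $S$ by a thin collar to a Liouville surface $S^+$.
The Reeb flow gives a neighborhood $N(S)=S^+\times[-\epsilon,\epsilon]$ on which
$\alpha=dt+\beta$. The vector field $Z=X+t\bd_t$ satisfies
$\mathcal L_Z\alpha=\alpha$. Its backward flow preserves $N(S)$ and pushes it into
any given neighborhood of $S$. After rounding corners, $N(S)$ is a standard tight
handlebody, and its boundary is convex with dividing set $\bd S^+\times\{0\}$.

\begin{lemma}\label{flex}
Let $\beta_r$, $r\in[0,1]$, be a path of Liouville forms on $S$ with
$\beta_0=\alpha|_S$. Then there is a Liouville isotopy $j_r:S\to M$, starting at
the inclusion, such that $j_r^*\alpha$ is a positive constant multiple of
$\beta_r$. If the data depend smoothly on a parameter in $[0,1]$, then $j_r$ can
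be chosen to depend smoothly on it.
\end{lemma}

\begin{proof}
Let $(\hat S,\hat\beta)$ be the completion of $(S,\beta_0)$. Moser's argument
\cite[Proposition~11.8]{CE} gives embeddings $\psi_r:S\to\hat S$ and functions
$g_r$, with $\psi_0$ the inclusion and $g_0=0$, such that
$\psi_r^*\hat\beta+dg_r=\beta_r$. The embedding
$(\psi_r,g_r):S\to\hat S\times\R$ pulls $dt+\hat\beta$ back to $\beta_r$.
Compose it with the flow of $Z$ for time $-\tau(r)$, where $\tau(0)=0$ and
$\tau\geq0$ grows fast enough for all images to lie in $N(S)$. This multiplies the
form by $e^{-\tau(r)}$. Each step can be carried out with a parameter.
\end{proof}

\begin{lemma}\label{tight}
Tightness of $M\setminus S$ is preserved by Liouville isotopies of $S$.
\end{lemma}

\begin{proof}
The backward flow of $Z$ on $N(S)$ extends to a contact isotopy of $M$. So if some
overtwisted disk misses $S$, then some overtwisted disk misses $N(S)$.
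Along a Liouville isotopy $S_s$ the neighborhoods $N(S_s)$ can be chosen to vary
continuously. Then $S_s\subset N(S_{s'})$ and $S_{s'}\subset N(S_s)$ for $s'$ near
$s$. Hence tightness of $M\setminus S_s$ is a locally constant property of $s$.
\end{proof}

\begin{dfn}
Let $F$ be a Liouville surface. A subsurface $R$ of the interior of $F$ is
{\it non-isolating} if every component of $F\setminus R$ meets $\bd F$.
In this case $F$ is obtained from $R$ by attaching handles of index $0$ and $1$,
so $F$ has a Liouville form which is positive on $\bd R$. By Lemma~\ref{flex},
some Liouville isotopy of $F$ makes $\bd R$ transverse. We denote the resulting
transverse link by $\bd_FR$.
\end{dfn}

By Stokes' theorem, a subsurface with transverse boundary is non-isolating. If it
touches $\bd F$, we tacitly push it into the interior by the backward flow.

\begin{lemma}\label{welldef}
The link $\bd_FR$, with its components labelled by those of $\bd R$, is well
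defined up to transverse isotopy. It is unchanged by Liouville isotopies of $F$
and by isotopies of $R$ in $F$. If $F$ is a subsurface of a Liouville surface
$F'$, then $R$ is non-isolating in $F'$ and $\bd_{F'}R=\bd_FR$.
\end{lemma}

\begin{proof}
Let $j_s$ be a Liouville isotopy of $F$ such that $j_0(\bd R)$ and $j_1(\bd R)$ are
transverse. Choose contact forms $\alpha_s$ for which $\beta_s=j_s^*\alpha_s$ is
Liouville, and put
\[
   \beta_{s,r}=(1-r)\beta_s+r\bigl((1-s)\beta_0+s\beta_1\bigr).
\]
Lemma~\ref{flex} gives embeddings $j_{s,r}$ which realize these forms up to scale
and satisfy $j_{s,0}=j_s$. On the three sides $s=0$, $r=1$ and $s=1$ of the
parameter square, $\beta_{s,r}$ is positive on $\bd R$. These sides give a
transverse isotopy from $j_0(\bd R)$ to $j_1(\bd R)$. This proves the first two
assertions, since an isotopy of $F$ within itself is a Liouville isotopy.

For the last assertion, note that $F$ is non-isolating in $F'$, and hence so is
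$R$. Choose a Liouville form on $F'$ which is positive on both $\bd F$ and $\bd R$.
The linear path from the given form to this one stays positive on $\bd F$. Thus the
isotopy of Lemma~\ref{flex} restricts to a Liouville isotopy of $F$, and it
computes both links.
\end{proof}

\begin{dfn}
A {\it contact fiber} is a Liouville surface $F$ which is a fiber surface in $M$
and for which $M\setminus F$ is tight.
\end{dfn}

\begin{thm}[\cite{To}, cf.~{\cite[Lemma~2.4]{EV}}]\label{torisu}
If $F$ is a contact fiber, then $\bd F$ is transversely isotopic to the binding of
an open book which supports $\xi$ and has a page isotopic to $F$.
\end{thm}

Indeed, $\bd N(F)$ is the union of two pages, it is convex with the binding as
dividing set, and $\xi$ is tight on both sides of it. Under these conditions
Torisu deforms $\xi$ to a supported contact structure. The binding remains a
dividing set during the deformation, so it remains transverse, and Gray's theorem
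gives the statement above.

\begin{thm}[\cite{Gi}]\label{giroux}
\begin{itemize}
   \item[(1)] Every Liouville surface can be isotoped, keeping its boundary
transverse, to a subsurface of a contact fiber.
   \item[(2)] Any two open books supporting $\xi$ have isotopic positive
stabilizations.
\end{itemize}
\end{thm}

Part (1) is Giroux's construction of supporting open books. After a perturbation,
a Liouville surface is isotopic, with transverse boundary, to the ribbon of a
Legendrian graph~\cite[Lemma~3.1]{Ha}. This graph lies in the $1$-skeleton of a
contact cell decomposition, and the ribbon of that skeleton is a page of a
supporting open book~\cite{Gi,Et}. The complement of its binding is
tight~\cite{EVV}. Complete proofs of (2) are in~\cite{BHH,LSV}.

\section{Bands at saddle points}

For pairs of disjoint transverse links we write $(L,K)\preceq(L',K')$ if there are
transverse isotopies $L_t$ from $L$ to $L'$ and $K_t$ from $K$ to $K'$ which are
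disjoint except at finitely many times, at each of which one negative crossing
between $L_t$ and $K_t$ becomes positive. This relation is transitive.

Give $Q=[-3,3]\times[-4,4]^2$ the contact form $dz-y\,dx$. For a smooth function
$\rho:[-3,3]\to(-1,1]$ with $\rho(0)\neq0$, consider the embedded band
\[
   B_\rho=\{(x,\rho(x)s,-xs)\mid |x|\leq3,\ |s|\leq1\}\subset Q,
\]
oriented by $dx\wedge ds$. On it the contact form is $-x\,ds-(1+\rho)s\,dx$, so
\begin{equation}\label{bandfield}
   X=-x\,\bd_x+(1+\rho(x))s\,\bd_s,\qquad \dv X=\rho(x).
\end{equation}
We record two consequences of these formulas.
\begin{itemize}
   \item[(B1)] The only zero is a saddle at the origin, with the sign of $\rho(0)$.
Every backward trajectory converges to it or leaves through an end $x=\pm3$.
   \item[(B2)] The sides $s=\pm1$, with the boundary orientation, are transverse.
Their projections to the $xz$-plane cross once, and the crossing has the sign of
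$\rho(0)$.
\end{itemize}

A saddle of a surface $S$ is {\it linear} if, in Darboux coordinates centered at
it, $S$ coincides near the origin with $B_\rho$ for a constant $\rho$. It is in
{\it standard position} if there is a contact embedding $Q\subset M$ such that
$S\cap Q=B_\rho$, with $\rho$ constant and the two sides contained in $\bd S$.

\begin{lemma}\label{standard}
Let $S$ be a surface with transverse boundary.
\begin{itemize}
   \item[(1)] A nondegenerate negative saddle can be made linear by a $C^2$-small
perturbation of $S$ near it.
   \item[(2)] Suppose that all unstable separatrices of the linear saddles
$p_1,\dots,p_m$ reach $\bd S$. Then, by pushing $\bd S$ backward along the flow, we
can put these saddles in standard position in disjoint boxes.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Take coordinates with $\alpha=dw+\frac12(x\,dy-y\,dx)$, in which $S$ is the
graph of a function $g(x,y)$ vanishing to second order at $0$. Near $0$ replace $g$
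by its quadratic part $q$. The linearization of $X$ has determinant
$\frac14+\det\operatorname{Hess}q$, which is negative. After a linear symplectic
change of $(x,y)$ we therefore have $q=cxy$ with $c>\frac12$. Put $z=w+\frac12xy$.
Then $\alpha=dz-y\,dx$, and $S$ is given by $z=-xy/\rho$ with
$\rho=-1/(c+\frac12)\in(-1,0)$.

(2) The map $(x,y,z)\mapsto(ax,by,abz)$, with $a,b>0$, preserves the contact
structure and the local model of $S$. It acts on the model by
$(x,s)\mapsto(ax,bs)$. Let $Q_{a,b}$ be the image of $Q$. For small $a$ and $b$,
the set $S\cap Q_{a,b}$ lies in $\{|x|\leq3a,\ |s|\leq4b/|\rho|\}$.

Fix a small $b$. For small $a'$, the forward trajectories of the $2m$ arcs
$\{s=\pm b,\ |x|\leq a'\}$ form disjoint thin rectangles along the separatrices,
ending on $\bd S$. For $a$ much smaller than $a'$, the middle halves of these
rectangles contain all points of $S\cap Q_{a,b}$ with $|s|>b$. Push $\bd S$
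backward inside the rectangles until it contains the middle halves of the arcs.
What remains of $S\cap Q_{a,b}$ is the rescaled band $B_\rho$.
\end{proof}

The next lemma realizes a positive stabilization and keeps track of the boundary
as a transverse link.

\begin{lemma}\label{double}
Let $F$ be a contact fiber and $\gamma_1,\dots,\gamma_m$ disjoint, properly embedded
arcs in $F$. Let $R$ be the subsurface obtained by removing a neighborhood of
$\bd F\cup\bigcup\gamma_i$. Then there are Liouville surfaces $F_1\subset F_2$ such
that
\begin{itemize}
   \item[(1)] $F_1$ is Liouville isotopic to $F$;
   \item[(2)] $F_2$ is a contact fiber, obtained from $F_1$ by plumbing positive
Hopf bands along the arcs $\gamma_i$;
   \item[(3)] if $\bd_FR=L\cup K$, and each $\gamma_i$ has a component of $L$ on one
side and a component of $K$ on the other, then $\bd F_2=L'\cup K'$ with
$(L,K)\preceq(L',K')$. There is one crossing change for each $\gamma_i$, between the
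components on its two sides.
\end{itemize}
\end{lemma}

\begin{proof}
The surface $F$ is obtained from $R$ by attaching $1$-handles with cocores
$\gamma_i$. So it has a Liouville form with gradient-like vector field for which
each $\gamma_i$ is the unstable manifold of a saddle $p_i$, and which equals
$-x\,ds-2s\,dx$ near $p_i$. Realize this form by Lemma~\ref{flex}, rescaling
$\alpha$ by a constant. In the coordinates $y=s$ and $z=t-xs$ on $N(F)$ we have
$\alpha=dz-y\,dx$, and $p_i$ is a linear saddle with $\rho=1$. Put the $p_i$ in
standard position. We now work in each of the $m$ boxes.

Deform $\rho$ linearly to a function $\rho_1\geq0$ which is positive on $(-1,1)$,
zero for $1\leq|x|\leq2$, and equal to $1$ near $\pm3$. By (B1) and
Lemma~\ref{criterion} this is a Liouville isotopy. Let $F_0$ be the resulting
surface with the part $|x|<1$ of each band removed. Its boundary contains the two
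vertical segments $\{x=\pm1,\ y=0,\ |z|\leq1\}$, oriented upward, and near them
$F_0$ lies in the plane $y=0$. Define
\[
   H=\{(x,\rho_1(x)s,-xs)\mid|x|\leq1,\ |s|\leq\tfrac1{10}\},\qquad
   H'=H+(0,0,\tfrac12).
\]
Put $F_1=F_0\cup H$ and $F_2=F_1\cup H'$, with one copy of $H$ and of $H'$ in each
box. The bands $H$ and $H'$ are disjoint, and they are smoothly attached to the
vertical segments. Translation in $z$ preserves the contact form, so $H'$ has the
same foliation as $H$. At each corner of the boundary two transverse arcs meet. We
round the corners, keeping the boundaries transverse and keeping the inclusions
$F_0\subset F_1\subset F_2$.

By~\eqref{bandfield}, $F_1$ is obtained from the deformed $F$ by pushing the
boundary backward along the flow. This proves (1). The subsurface $F_0\subset F_1$
has transverse boundary and is isotopic to $R$. Hence $\bd F_0=\bd_FR$ by
Lemma~\ref{welldef}.

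A backward trajectory in $H'$ either converges to the positive saddle of $H'$ or
enters $F_0$ and stays there. Thus $F_2$ is Liouville by Lemma~\ref{criterion}.
In each box, $F_1$ and $F_2$ are the usual Seifert surfaces of the $2$-braids
$\sigma$ and $\sigma^2$, where the crossing $\sigma$ is positive by (B2). Passing
from the first to the second is the plumbing of a positive Hopf band along the
cocore of $H$, that is, along $\gamma_i$. So $F_2$ is a fiber surface~\cite{St}. Its
complement lies in $M\setminus F_1$, which is tight by Lemma~\ref{tight}. This
proves (2).

The links $\bd F_0$ and $\bd F_2$ differ only in the smaller boxes
$\{|x|\leq\frac32,\ |y|\leq1,\ |z|\leq\frac34\}$. In each of these they consist of two
strands of the form $z\mapsto(x(z),y(z),z)$, which form the trivial braid and
$\sigma^2$ respectively. Join these braids by a homotopy through pairs of such
strands, fixed near the ends, in which one negative crossing becomes positive and
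there is no other collision.

A strand is transverse if and only if $y\,dx/dz<1$. The map
$(x,y,z)\mapsto(x,\lambda y,z)$, with $0<\lambda\leq1$, preserves this inequality,
keeps disjoint strands disjoint, and fixes the ends, which lie in $y=0$. For small
$\lambda$ it makes every strand of the homotopy transverse. So we first decrease
$\lambda$ from $1$, then run the homotopy, and then increase $\lambda$ back to $1$.
Under the hypothesis of (3), one strand in each box belongs to $L$ and the other to
$K$. Each strand remains embedded, being a graph over the $z$-axis. Thus $L$ and $K$
each move by a transverse isotopy, which proves (3).
\end{proof}

\section{Seifert surfaces of transverse links}

In this section $L$ and $K$ are disjoint transverse links with $[L]+[K]=0$.

We use the creation lemma \cite[Lemma~2.3]{EF}. By an isotopy of the surface
supported in a small flow box around a segment of a leaf, one can create on this
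leaf an elliptic point and a saddle, both of the same prescribed sign. For a
negative pair, the incoming leaf ends at the new sink. One unstable separatrix of
the new saddle goes to that sink and the other continues along the old leaf.
A positive pair has the same picture with time reversed. Every trajectory in the
box leaves it or converges to a new zero, in both directions of time.

\begin{lemma}\label{seifert}
The link $L\cup K$ has a Seifert surface $\Sigma$ such that
\begin{itemize}
   \item[(a)] every zero of $X$ is a source, a positive saddle, or a linear negative
saddle;
   \item[(b)] every backward trajectory converges to a zero;
   \item[(c)] one unstable separatrix of each negative saddle ends on $L$ and the
other ends on $K$.
\end{itemize}
\end{lemma}

\begin{proof}
Take any Seifert surface $\Sigma$ without closed components, and perturb it
relative to the boundary so that $X$ is Morse--Smale. As usual, we break each
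attracting closed leaf by creating a negative pair on it, and each repelling one
by creating a positive pair. We may thus assume that $X$ is Morse--Smale and has
no closed leaves.

\smallskip\noindent
{\it Step 1: coloring.}
Color $L$ black and $K$ white, and color the sinks arbitrarily. Each unstable
separatrix ends at a sink or on the boundary, so it receives a color. Suppose that
both unstable separatrices of a negative saddle have the same color. Create a
negative pair on one of them, in a box meeting no other separatrix, and give the new
sink the opposite color. Both the old and the new saddle then have one separatrix of
each color. We do this for all such saddles.

For each sink $e$, choose a small flow box whose exit side lies in a component of
$\bd\Sigma$ with the color of $e$. Take these boxes disjoint from each other and
from all separatrices. Create a positive pair in each of them, and call the new
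source $q_e$. One trajectory from $q_e$ goes to the new saddle. All the others end
on the chosen component of $\bd\Sigma$.

The field $X$ is still Morse--Smale without closed leaves. We make the negative
saddles linear by Lemma~\ref{standard}(1). This is a $C^1$-small change of $X$, so
it preserves the properties obtained so far.

\smallskip\noindent
{\it Step 2: flattening at $e$ and $q_e$.}
Near each of these points take coordinates with $\alpha=dw+\frac12r^2d\theta$, in
which $\Sigma$ is the graph of a function $g=O(r^2)$. The linearization of $X$ or of
$-X$ increases some positive definite quadratic form. After a linear symplectic
change of coordinates, this form is a multiple of $r^2$. Then small circles
$r=\text{const}$ are transverse to $X$, which means that $\bd_\theta g+\frac12r^2>0$.
The inequality persists if $g$ is multiplied by a cutoff function
$\chi(r)\in[0,1]$ which vanishes near $0$. Hence we may assume that
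$\Sigma=\{w=0\}$ near these points.

\smallskip\noindent
{\it Step 3: removing the sinks.}
The complement of $\Sigma$ is connected, since every component of $\Sigma$ has
boundary. Any arc can be $C^0$-approximated by a transverse one. We can therefore
join each $q_e$ to $e$ by a transverse arc which follows the $w$-axis near its ends
and has interior disjoint from $\Sigma$. We take these arcs embedded and pairwise
disjoint. Since $q_e$ is positive and $e$ is negative, both ends of the arc lie on
the positive side of $\Sigma$.

By the neighborhood theorem, the two charts extend, up to a translation of $w$, to a
chart along the arc in which $\xi=\ker(dw+\frac12r^2d\theta)$. Replace small disks
around $q_e$ and $e$ by a thin tube of revolution about the $w$-axis. The new surface
is oriented. Its parallel circles are transverse to $\xi$, so the tube has no
singular point and every leaf runs through it. Trajectories which used to converge
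to $e$ now pass through the tube and come out near the former position of $q_e$.

On a cylinder of radius $r$ and length $\ell$, the leaves turn through the angle
$2\ell/r^2$. By adjusting the radius, we can make the finitely many separatrices
passing through the tube avoid the one trajectory which leads to the positive
saddle next to $q_e$. They then end on a boundary component with the color of $e$.
This gives (c). No sink remains, so (a) holds.

A backward trajectory which enters a tube comes out near a former sink, and from
there it follows an old backward trajectory. That trajectory does not come from any
$q_{e'}$, because no trajectory from $q_{e'}$ went to a sink. It therefore converges
to a zero of the new surface. The same is true of backward trajectories which meet
no tube. This gives (b).
\end{proof}

\begin{prop}\label{ribbon}
There is a Liouville surface $R$ with $\bd R=L_1\cup K_1$ and
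$(L,K)\preceq(L_1,K_1)$.
\end{prop}

\begin{proof}
Take $\Sigma$ as in Lemma~\ref{seifert}, and put all its negative saddles in
standard position by Lemma~\ref{standard}(2). This changes $L\cup K$ by a transverse
isotopy. By (c), each of the resulting bands $B_\rho$ has one side in $L$ and the
other in $K$. Choose $\rho_1:[-3,3]\to(-1,1]$ which equals $\rho$ near $\pm3$ and
has $\rho_1(0)>0$. Replace each $B_\rho$ by $B_{\rho_1}$, and call the new surface $R$.

All zeros on $R$ are positive. Backward trajectories starting outside the bands do
not enter them, so they are unchanged. By (B1), (b) and Lemma~\ref{criterion}, $R$ is
a Liouville surface.

Put $\rho_t=(1-t)\rho+t\rho_1$. As $\rho_t>-1$, each of the two arcs
$x\mapsto(x,\pm\rho_t(x),\mp x)$ is embedded and transverse for all $t$. They meet
only when $x=0$ and $\rho_t(0)=0$, which happens once. By (B2), a negative crossing
becomes positive at that moment.
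\end{proof}

\section{Proofs of Theorems~\ref{mainthm} and~\ref{contactthm}}

We first place a Liouville surface on a stabilization of a given open book.

\begin{prop}\label{embed}
Let $R$ be a Liouville surface and $\cB$ an open book supporting $\xi$. Then there
are a contact fiber $F$ and a non-isolating subsurface $R'\subset F$ such that
\begin{itemize}
   \item[(1)] $F$ is isotopic to a page of a positive stabilization of $\cB$, and
$\bd F$ is connected;
   \item[(2)] $R'$ is isotopic to $R$ in $M$, and $\bd_FR'$ is transversely isotopic
to $\bd R$.
\end{itemize}
\end{prop}

\begin{proof}
Theorem~\ref{giroux}(1) gives a pair $(F,R')$ satisfying (2). By
Theorems~\ref{torisu} and~\ref{giroux}(2), a sequence of positive Hopf plumbings
turns $F$ into a page of a positive stabilization of $\cB$. Further plumbings, along
arcs joining different boundary components, make the boundary connected. Realize
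these plumbings one at a time by Lemma~\ref{double}(1) and (2). Each step is a
Liouville isotopy followed by an inclusion of Liouville surfaces. By
Lemma~\ref{welldef}, it preserves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{contactthm}]
Apply Proposition~\ref{ribbon} and then Proposition~\ref{embed}. We obtain a contact
fiber $F$ as in Proposition~\ref{embed}(1) and a non-isolating subsurface
$R\subset F$ with $\bd_FR=L_1\cup K_1$ and $(L,K)\preceq(L_1,K_1)$. Let $C$ be the
closure of $F\setminus R$. Call a component of $\bd R$ black if it corresponds to a
component of $L_1$, and white otherwise. Both colors occur.

\smallskip\noindent
{\it Claim.} There are disjoint arcs $\gamma_1,\dots,\gamma_m$ in $C$, with ends on
$\bd F$, which cut $C$ into collars of the components of $\bd R$, and each of which
has a black collar on one side and a white collar on the other.

\smallskip
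Every component of $C$ meets the connected curve $\bd F$, so $C$ is connected. Let
$g$ be its genus. Identify the opposite sides of a $(4g+2)$-gon to form a closed
oriented surface of genus $g$. The image of the boundary is a graph with two vertices
joined by $2g+1$ edges, and its complement is a disk. Color one vertex black and the
other white. Add further vertices, each joined by one edge to the original vertex of
the opposite color, until the numbers of black and white vertices equal those of the
black and white components of $\bd R$. The complement of the graph is still a disk,
and every edge joins vertices of different colors.

Take a regular neighborhood of this graph and remove a small disk around each vertex.
The result has genus $g$, one outer boundary component, and one inner boundary
component for each vertex. So it is diffeomorphic to $C$ by a map which takes the
outer boundary to $\bd F$ and respects the colors. The cocores of the edges are the
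required arcs. This proves the claim.

\smallskip
The surface $F$ cut along these arcs is isotopic to $R$ in $F$. Hence
Lemma~\ref{double} gives a contact fiber $F_2$, obtained from $F$ by positive Hopf
plumbings, such that $\bd F_2=L_2\cup K_2$ and $(L_1,K_1)\preceq(L_2,K_2)$. By
Theorem~\ref{torisu}, after a transverse isotopy $L_2\cup K_2$ is the binding of a
supporting open book with a page isotopic to $F_2$. This open book is isotopic to a
positive stabilization of $\cB$.

Let $L_t$ and $K_t$ be isotopies realizing $(L,K)\preceq(L_2,K_2)$. Extend $L_t$ to a
contact isotopy $\Phi_t$ of $M$. Then $\Phi_t^{-1}(K_t)$ is the required isotopy of
$K$, and the image of the open book under $\Phi_1^{-1}$ is the required open book.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
A binding bounds a page, so (2) implies (1). Assume (1). Let $W$ be a Stein filling
of $M$ and $\xi$ the induced contact structure. By~\cite{LP,AO}, $W$ is the total
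space of an allowable Lefschetz fibration over a disk. By the appendix
of~\cite{Pl}, the fibration can be chosen so that the positive open book $\cB$ on its
boundary supports $\xi$.

Isotope $L$ and $K$ to disjoint transverse links, apply Theorem~\ref{contactthm}, and
undo the isotopy of $L$ by an ambient isotopy. We obtain an open book with binding
$L\cup L'$, where $L'$ is isotopic to $K$. It supports $\xi$ up to isotopy, and it is
a positive stabilization of $\cB$, so it is positive. Each plumbing adds to the
Lefschetz fibration a $1$-handle and a vanishing cycle running once over it. These
form a cancelling pair of handles, so the total space is still $W$. The vanishing
cycles remain homologically nontrivial in the fiber, so the fibration is allowable.
\end{proof}

\begin{rem}\label{more}
One more crossing change between any chosen components $L_i\subset L$ and
$K_j\subset K'$ can always be added. Apply Lemma~\ref{double} to an arc of the final
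contact fiber joining $L_i$ to $K_j$. Then apply it again to the cocore of the new
handle, and use part (3). In $S^3$, therefore, the linking numbers $\lk(L_i,K_j)$ in
Theorem~\ref{contactthm} can be prescribed arbitrarily, provided that they are all
large enough.
\end{rem}

\section{Linking numbers}

We now let $M=S^3$ with its standard contact structure, leave the knot type of $L'$
free, and ask which linking numbers can occur.

\begin{thm}\label{linking}
Let $L=L_1\cup\dots\cup L_k$ be a link in $S^3$ and $n_1,\dots,n_k$ integers. Put
$f_i=-n_i-\lk(L_i,L\setminus L_i)$. Consider the following condition:
\begin{itemize}
   \item[$(*)$] there is a knot $L'$, with $\lk(L_i,L')=n_i$ for all $i$, such that
$L\cup L'$ is the binding of a positive open book decomposition of $S^3$.
\end{itemize}
If $(*)$ holds, then $L$ has a Legendrian representative with $\tb(L_i)=f_i$ for all
$i$. If $L$ has a Legendrian representative with $\tb(L_i)=f_i+1$ for all $i$, then
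$(*)$ holds.
\end{thm}

\begin{proof}
For an open book with binding $L\cup L'$, the equality $\lk(L_i,L')=n_i$ holds if
and only if the page induces the framing $f_i$ on $L_i$.

Assume $(*)$. The open book supports a Stein fillable contact structure, which is
the standard one. The union of two pages is convex, with the binding as dividing set.
In one of these pages take curves parallel to the $L_i$. Every component of their
complement in that page meets the binding, because the page is connected and $L'$ is
present. By the Legendrian realization principle~\cite{Ho} the curves can be made
Legendrian, and their contact framings are then the page framings $f_i$.

For the second assertion, let $\Lambda=\bigcup\Lambda_i$ be a Legendrian
representative with $\tb(\Lambda_i)=f_i+1$. Apply Proposition~\ref{embed} to the
annular ribbons of the $\Lambda_i$ and the open book with disk pages. We obtain a
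page $F$ of a positive open book, with connected boundary, which contains a copy of
$\Lambda$ with surface framings $f_i+1$. Every component of $F\setminus\Lambda$ meets
$\bd F$.

We now use a familiar plumbing to move these curves into the binding. Choose
disjoint arcs $a_i$ in $F$ from $\bd F$ to the right-hand side of $\Lambda_i$,
otherwise disjoint from $\Lambda$. Let $\gamma_i$ be the arc which runs beside $a_i$,
once around $\Lambda_i$, and back beside $a_i$. Plumb positive Hopf bands along the
$\gamma_i$, and let $c_i$ be their cores. Each plumbing splits off one new boundary
component $b_i$, and the rest of the boundary is a knot $L'$.

The curves $b_i$, $\Lambda_i$ and $c_i$ bound a pair of pants. So $b_i$ is the band
sum of $\Lambda_i$ and $c_i$ along a short band in $F$, and by the choice of side it
is oriented like $\Lambda_i$. The $c_i$ bound disjoint disks lying just above the arcs
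$\gamma_i$, whose interiors miss $\Lambda$ and these bands. Hence $\bigcup b_i$ is
isotopic to $L$. The page framing of $c_i$ is $-1$ and $\lk(c_i,\Lambda_i)=0$, so the
page framing of $b_i$ is $f_i$.
\end{proof}

\begin{cor}
Let $L$ be a knot in $S^3$. The integers $n$ satisfying $(*)$ are those with
$n\geq n_0$, where $n_0$ is either $-\TB(L)$ or $1-\TB(L)$. Both cases occur.
\end{cor}

\begin{proof}
The Thurston--Bennequin numbers of $L$ are exactly the integers not exceeding
$\TB(L)$. So the first assertion follows from Theorem~\ref{linking}. For the unknot
$\TB=-1$, and the positive Hopf link gives $n_0=1$.

For the right-handed trefoil $\TB=1$. Suppose that $n=-1$ satisfies $(*)$. Then the
page framing of $L$ is $+1$. Capping off the boundary component $L$ gives a positive
open book on the result of $+1$-surgery on $L$, which is therefore Stein
fillable~\cite{LP}. But P.~Lisca~\cite{Li} showed that this oriented manifold has no
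symplectic filling. Hence $n_0=0$.
\end{proof}

\section{Ishikawa's conjecture}

Consider all open book decompositions of $M$ and all factorizations of their
monodromies into Dehn twists. Let $\nu(M)$ be the least number of negative twists
which occurs. Ishikawa \cite[Conjecture~6.1]{I2} conjectured that every link in $M$
can be completed by one knot to the binding of an open book with exactly $\nu(M)$
negative twists. His theorem is the case $\nu(M)=0$. We prove the conjecture with the
knot type prescribed. The bound on $\nu(M)$ below is a direct consequence of a result
of F.~Ding, H.~Geiges and A.~Stipsicz.

\begin{thm}
Let $M$ be a closed, connected, oriented $3$-manifold. Then $\nu(M)=0$ if $M$ is Stein
fillable, and $\nu(M)=1$ otherwise. Let $L$ be a link and $K$ a knot in $M$ with
$[L]+[K]=0$. Then there is a knot $L'$ in $M\setminus L$, isotopic to $K$ in $M$, such
that $L\cup L'$ is the binding of an open book whose monodromy is a product of Dehn
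twists, exactly $\nu(M)$ of which are negative.
\end{thm}

\begin{proof}
By~\cite{LP}, $\nu(M)=0$ if and only if $M$ is Stein fillable. By
\cite[Corollary~1.4]{DGS}, any $M$ is obtained by surgery on a Legendrian link in the
standard $S^3$, with coefficient $\tb+1$ on one component and $\tb-1$ on all the others.
Apply Proposition~\ref{embed} to the annular ribbons of this link. It then lies on a
page of a positive open book of $S^3$, with page framings equal to $\tb$. The surgeries
compose the monodromy with one negative twist and some positive twists. Hence
$\nu(M)\leq1$.

Let $\cB$ be an open book of $M$ whose monodromy has a factorization with $\nu(M)$
negative twists. It supports a contact structure~\cite{TW}. Make $L$ and $K$ transverse
and disjoint, and apply Theorem~\ref{contactthm}. The resulting open book is a positive
stabilization of $\cB$, so its monodromy has a factorization with the same number of
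negative twists.
\end{proof}

Every class in $H_1(M;\Z)$ is represented by a knot, so a suitable $K$ exists for
every $L$, and the conjecture follows.

\begin{thebibliography}{99}

\bibitem{AO} S.~Akbulut and B.~Ozbagci,
{\it Lefschetz fibrations on compact Stein surfaces},
Geom. Topol. {\bf 5} (2001), 319--334.

\bibitem{Av} R.~Avdek,
{\it Liouville hypersurfaces and connect sum cobordisms},
J. Symplectic Geom. {\bf 19} (2021).

\bibitem{BI} S.~Baader and M.~Ishikawa,
{\it Legendrian graphs and quasipositive diagrams},
Ann. Fac. Sci. Toulouse Math. {\bf 18} (2009).

\bibitem{BEV} K.L.~Baker, J.B.~Etnyre and J.~Van Horn-Morris,
{\it Cabling, contact structures and mapping class monoids},
J. Differential Geom. {\bf 90} (2012), 1--80.

\bibitem{Be} D.~Bennequin,
{\it Entrelacements et \'equations de Pfaff},
Ast\'erisque {\bf 107--108} (1983), 87--161.

\bibitem{BHH} J.~Breen, K.~Honda and Y.~Huang,
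{\it The Giroux correspondence in arbitrary dimensions}, arXiv:2307.02317.

\bibitem{Ch} R.~Chatterjee,
{\it Transverse links, open books and overtwisted manifolds}, arXiv:2108.07764.

\bibitem{CE} K.~Cieliebak and Y.~Eliashberg,
{\it From Stein to Weinstein and back},
Amer. Math. Soc. Colloq. Publ. {\bf 59}, 2012.

\bibitem{Co} C.~Collari,
{\it Slice-torus link invariants, combinatorial invariants, and positivity conditions},
arXiv:2008.06921.

\bibitem{DGS} F.~Ding, H.~Geiges and A.I.~Stipsicz,
{\it Surgery diagrams for contact $3$-manifolds},
Turkish J. Math. {\bf 28} (2004), 41--74.

\bibitem{El} Y.~Eliashberg,
{\it Contact $3$-manifolds twenty years since J.~Martinet's work},
Ann. Inst. Fourier {\bf 42} (1992), 165--192.

\bibitem{EF} Y.~Eliashberg and M.~Fraser,
{\it Topologically trivial Legendrian knots},
J. Symplectic Geom. {\bf 7} (2009), 77--127.

\bibitem{Et} J.B.~Etnyre,
{\it Lectures on open book decompositions and contact structures},
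Clay Math. Proc. {\bf 5} (2006), 103--141.

\bibitem{EV} J.B.~Etnyre and J.~Van Horn-Morris,
{\it Fibered transverse links and the Bennequin bound},
Int. Math. Res. Not. (2011); arXiv:0803.0758.

\bibitem{EVV} J.B.~Etnyre and D.S.~Vela-Vick,
{\it Torsion and open book decompositions},
Int. Math. Res. Not. (2010).

\bibitem{Ge} H.~Geiges,
{\it An introduction to contact topology}, Cambridge Univ. Press, 2008.

\bibitem{GI} W.~Gibson and M.~Ishikawa,
{\it Links of oriented divides and fibrations in link exteriors},
Osaka J. Math. {\bf 39} (2002).

\bibitem{Gi91} E.~Giroux,
{\it Convexit\'e en topologie de contact},
Comment. Math. Helv. {\bf 66} (1991), 637--677.

\bibitem{Gi} E.~Giroux,
{\it G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures},
Proc. ICM (Beijing, 2002), Vol.~II, 405--414.

\bibitem{Ha} K.~Hayden,
{\it Legendrian ribbons and strongly quasipositive links in an open book},
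arXiv:1710.06036.

\bibitem{Ho} K.~Honda,
{\it On the classification of tight contact structures I},
Geom. Topol. {\bf 4} (2000), 309--368.

\bibitem{I1} M.~Ishikawa,
{\it Tangent circle bundles admit positive open book decompositions along arbitrary links},
Topology {\bf 43} (2004).

\bibitem{I2} M.~Ishikawa,
{\it Stein fillable $3$-manifolds admit positive open book decompositions along arbitrary links},
arXiv preprint, February 2004.

\bibitem{IK} T.~Ito and K.~Kawamuro,
{\it The defect of Bennequin--Eliashberg inequality and Bennequin surfaces},
arXiv:1703.09322.

\bibitem{LSV} J.~Licata, M.~Scharitzer and V.~V\'ertesi,
{\it The Giroux correspondence in dimension $3$}, arXiv:2408.01079.

\bibitem{Li} P.~Lisca,
{\it Symplectic fillings and positive scalar curvature},
Geom. Topol. {\bf 2} (1998), 103--116.

\bibitem{LP} A.~Loi and R.~Piergallini,
{\it Compact Stein surfaces with boundary as branched covers of $B^4$},
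Invent. Math. {\bf 143} (2001), 325--348.

\bibitem{Pl} O.~Plamenevskaya,
{\it Contact structures with distinct Heegaard Floer invariants},
Math. Res. Lett. {\bf 11} (2004), 547--561.

\bibitem{St} J.R.~Stallings,
{\it Constructions of fibred knots and links},
Proc. Sympos. Pure Math. {\bf 32}, Part~2 (1978), 55--60.

\bibitem{TW} W.P.~Thurston and H.E.~Winkelnkemper,
{\it On the existence of contact forms},
Proc. Amer. Math. Soc. {\bf 52} (1975), 345--347.

\bibitem{To} I.~Torisu,
{\it Convex contact structures and fibered links in $3$-manifolds},
Int. Math. Res. Not. (2000), 441--454.

\end{thebibliography}

\end{document}
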